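# Stars, Ladders and Circulations: Exponent 32 for the Directed Grid Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Directed Grid Theorem of Kawarabayashi and Kreutzer gives a function $f$ such that directed treewidth $f(k)$ forces a cylindrical grid of order $k$ as a butterfly minor. Hatzel, Kreutzer, Milani and Muzi bounded $f$ by a power tower of height 22. Campos, Ibiapina, Lopes, Nogueira and Sau recently obtained a polynomial of degree $20\,031\,568$.

We prove that $f(k)=O(k^{32}\operatorname{polylog}k)$ suffices. The proof first cuts the digraph into two disjoint well-linked parts. One part is reserved for closing the cycles, and the rest of the grid is built in the other.

## 1 Introduction

The Excluded Grid Theorem of Robertson and Seymour says that large grid minors are the only obstruction to small treewidth. Chekuri and Chuzhoy [5] proved it with a polynomial bound. Chuzhoy and Tan [7] lowered the exponent to 9, and Hajiaghayi [9] has announced exponent 6.

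The directed analogue was conjectured by Reed and by Johnson, Robertson, Seymour and Thomas [11]. Kawarabayashi and Kreutzer [12] proved it with a non-elementary bound. Hatzel, Kreutzer, Milani and Muzi [10] reduced the bound to a tower of height 22. Their proof finds a path of well-linked sets, closes it to a cycle of well-linked sets, and extracts a grid from this cycle. Campos, Ibiapina, Lopes, Nogueira and Sau [3] made all three stages polynomial and obtained $O(k^{20\,031\,568})$. To our knowledge this is the best previous bound. The best lower bound, $\Omega(k^2\log k)$, comes from undirected graphs [21].

In these proofs the linkage that closes the cycles is chosen late, and it has to be separated from what has already been built. We reserve room for it at the start. A *ring* consists of two clusters $S$ and $T$ that share only two vertex sets $A$ and $B$. Up to a factor $\alpha$, the set $A$ is well-linked to $B$ in $S$, and $B$ is well-linked to $A$ in $T$. Thus a ring is a relaxed cycle of well-linked sets of length two.

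Below, a *$k$-wall* is a subdivision of the cylindrical wall of order $k$, and the symbols $\lesssim$ and $\gg$ hide powers of $\log t$. Section 2 has the precise definitions.

**Theorem 1.1.** *Let $D$ have directed treewidth $t\gg k^4$ and no $k$-wall. Then a subdivision of $D$ contains an $\alpha$-ring of width $w$, where $\alpha\gtrsim1$ and $t/k^4\lesssim w\le t$.*

Inside $S$ we next find two linkages that intersect often and are *compatible*: they traverse a common sequence of acyclic blocks in opposite orders.

**Theorem 1.2.** *Let $(S,T)$ be an $\alpha$-ring of width $w\le t$ without a $k$-wall, where $\alpha\gtrsim 1$. If $n\gg k^2$ and $w\gg n^2$, then $S$ contains a compatible $\delta$-web of order $n'\gtrsim n$ with $\delta\gtrsim k^{-2}$.*

Such a web contains either a flat piece, called a *ladder*, or a long chain of routing devices, called *stars*. In both cases $T$ closes the structure to a wall.

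**Theorem 1.3.** *Let $(S,T)$ be an $\alpha$-ring of width at most $t$, where $\alpha\gtrsim1$. If $S$ contains a compatible $\delta$-web of order $n\gg k^{14}$ with $\delta\gtrsim k^{-2}$, then $S\cup T$ contains a $k$-wall.*

Together these give our main result.

**Theorem 1.4.** *There are absolute constants $C,c$ such that, for all $k\ge2$, every digraph of directed treewidth at least $f(k):=Ck^{32}(\log k)^c$ contains the cylindrical wall of order $k$ as a topological minor. In particular, it contains the cylindrical grid of order $k$ as a butterfly minor.*

We use no theorem of [3], [10] or [12], but several ideas come from earlier work.

- Ordering the meetings of two linkages by a common *clock* is a key idea of [3], where it is obtained from common geodesics, following Bérczi and Kobayashi [2]. Compatibility is our version of it.
- The Local Lemma dichotomy between sparse and dense intersections is due to Reed and Wood [20]. Sampling a twice subdivided pattern from a flow appears in work of Korhonen and Lokshtanov [14].
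- Lemma 3.2 is the cut-matching game of Khandekar, Rao and Vazirani [13], adapted to digraphs by Louis [16]. Lemma 3.4 is an ordered variant of the counting behind dependent random choice [8].
- Minimum balanced cuts produce well-linked clusters in Chuzhoy's undirected proof [6]. The growth process in Lemma 4.1 resembles proofs of Pym's linkage theorem [17].
- Stars and ladders are directed counterparts of the alternative between many leaves and a long path in [5, 15]. Our stacks follow the temporal viewpoint of [10]. Closing a grid by a monotone return linkage goes back to [19].

Section 2 fixes notation and Section 3 develops the tools. Section 4 proves Theorems 1.1 and 1.2, and Section 5 proves Theorems 1.3 and 1.4. Section 6 poses two questions.

### 1.1 Erdős–Pósa property for directed graphs

Let $H$ be strongly connected. By [1, Lemma 4.2], a digraph of directed treewidth at most $w$ has $k$ disjoint topological (butterfly) models of $H$, or a set of at most $k(w+1)$ vertices meeting all such models. A $kh$-wall contains $k$ disjoint $h$-walls, so Theorem 1.4 gives the following.

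**Corollary 1.5.** *Let $H$ be a strongly connected topological (butterfly) minor of the cylindrical wall (grid) of order $h\ge2$. Every digraph has $k$ disjoint models of $H$, or a set of at most $k(f(kh)+1)$ vertices meeting all of them.*

In particular, a digraph without $k$ disjoint cycles has a feedback vertex set of size $O(k^{33}\operatorname{polylog}k)$. The exponent in [3] is $20\,031\,569$.

A cylindrical grid of order $k$ also yields a bramble of size $k$ and congestion two (see [4]). Hence Theorem 1.4 improves the bound $O(k^{96}\log^{23}k)$ of [4] for such brambles.

## 2 Preliminaries

**Asymptotics.** Logarithms have base two. We fix $k\ge2$ and a large integer $t$ that bounds the order of every linkage we use, and we put $\lambda:=\lceil100\log t\rceil$.

We write $x\lesssim y$ if $x\le\lambda^cy$ for a constant $c$. A hypothesis $x\gg y$ means that $x\ge\lambda^cy$ for a sufficiently large constant $c$. The constants in a statement depend only on those in its $\lesssim$-hypotheses. We omit rounding where it is absorbed by these factors.

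**Linkages.** Paths and walks are directed. A *linkage* is a set of pairwise vertex-disjoint paths, and its *order* is the number of its paths. We use Menger's Theorem throughout. A set $X$ is *well-linked* if, for all disjoint $Z,Z'\subseteq X$ of equal size, there is a $Z$-$Z'$-linkage of order $|Z|$.

**Networks and rings.** A *network* $(G,A,B)$ is a digraph $G$ with disjoint vertex sets $A,B$ such that no arc enters a vertex of $A$ or leaves a vertex of $B$. It is *$\alpha$-linked* if, for all $A'\subseteq A$ and $B'\subseteq B$ of equal size, there is an $A'$-$B'$-linkage of order at least $\alpha|A'|$. Applying this repeatedly to the vertices not yet joined, we can join $A'$ bijectively to $B'$ by the paths of $O(\lambda/\alpha)$ linkages.

An *$\alpha$-ring* $(S,T)$ of *width* $w$ consists of $\alpha$-linked networks $(S,A,B)$ and $(T,B,A)$ with $|A|=|B|=w$ and $V(S)\cap V(T)=A\cup B$.

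**Webs.** A *$\delta$-web of order $n$* in a network is a pair $(\mathcal P,\mathcal Q)$ of $A$-$B$-linkages of order $n$ such that at least $\delta n^2$ pairs in $\mathcal P\times\mathcal Q$ intersect.

Two linkages $\mathcal P,\mathcal Q$ are *compatible* if their vertices can be partitioned into a sequence of linearly ordered *blocks* such that:

- every arc of either linkage inside a block goes forward in that block;
- every other arc of $\mathcal P$ goes to a later block;
- every other arc of $\mathcal Q$ goes to an earlier block.

### 2.1 Directed treewidth and cylindrical grids

We need only two properties of directed treewidth. Its usual variants differ by constant factors, which do not affect our results.

**Theorem 2.1** ([18, 11])**.** *Let $D$ have sufficiently large directed treewidth $t$.*

1. *$D$ has a well-linked set of size $\Omega(t)$.*
2. *For every $\Gamma\subseteq V(D)$ there is a set $Y$ of at most $t+1$ vertices such that each strong component of $D-Y$ contains at most half of $\Gamma$.*

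Part 2 is the haven bound [11, (3.1)]: otherwise the components containing most of $\Gamma$ would form a haven of order $t+2$.

Let $C_1,\dots,C_k$ be disjoint cycles. A *rung of type $(i,j)$* is a path from $C_i$ to $C_j$ with no inner vertex on the cycles. The *wall word* consists of $k$ repetitions of
$$(1,2),(2,3),\dots,(k-1,k),\ (k,k-1),\dots,(2,1).$$
A *$k$-wall* consists of the cycles and pairwise disjoint rungs, one for each letter of this word, whose ends occur around each cycle in the order of the word.

These are exactly the subdivisions of the cylindrical wall of order $k$ as defined in [10]. That wall arises from the cylindrical grid by splitting vertices, so a $k$-wall contains the cylindrical grid of order $k$ as a butterfly minor. Subdividing arcs does not affect whether a digraph has a $k$-wall.

## 3 Random routings and stacks

### 3.1 Random routings

A *random routing* on a vertex set $X$ assigns to each $(x,y)\in X^2$ a random outcome, which is an $x$-$y$-walk or *failure*. A *sample* is the outcome for a uniformly random pair. We define $\varepsilon:=10^{-3}$.

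**Lemma 3.1.** *Suppose that a sample fails with probability at most $\varepsilon$, and that two independent samples are intersecting walks with probability at most $\varepsilon/k^2$. Then the digraph has a $k$-wall.*

*Proof.* Obtain $H$ from the cylindrical wall of order $k$ by subdividing every arc twice. It has at most $18k^2$ arcs and maximum degree three. Choose independent uniform vertices $x_u\in X$ for $u\in V(H)$. Then choose an outcome for $(x_u,x_v)$ independently for each arc $uv$.

There are two kinds of bad event: an arc fails, or two arcs without a common end receive intersecting walks. A bad event involves at most four vertices of $H$, and it is independent of the family of events involving none of them. The events involving a given vertex have total probability at most $57\varepsilon$. As $4\cdot57\varepsilon<1/4$, the Lovász Local Lemma gives a choice with no bad event. Shorten all walks to paths.

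Each arc of the wall is now represented by three consecutive paths $P_1,P_2,P_3$. The paths $P_1$ and $P_3$ are disjoint, and $P_2$ meets no other chosen path except these two. Replace $P_2$ by a minimal subpath from $P_1$ to $P_3$, and cut $P_1$ and $P_3$ at its ends. Call these ends *attachments*.

For a vertex $u$ of the wall, let $G_u$ be the union of the three cut paths at $x_u$. The digraphs $G_u$ are pairwise disjoint, and each attachment in $G_u$ lies on only one of its three paths. If $u$ has in-degree one, then the incoming attachment reaches both outgoing attachments, which are sinks of $G_u$. A minimal out-tree joining them has exactly one branching vertex, which represents $u$. The case of out-degree one is symmetric. These trees and the middle paths form a $k$-wall. ∎

The next lemma supplies random routings made from few linkages.

**Lemma 3.2.** *Let $X$ have even size $N\le t$, and let $\mathcal A$ be a family of paths with ends in $X$. Suppose that, for all disjoint $Z,Z'\subseteq X$ of equal size, $\mathcal A$ contains a $Z$-$Z'$-linkage of order at least $\alpha|Z|$. Then there are linkages $\mathcal L_1,\dots,\mathcal L_\gamma\subseteq\mathcal A$ with $2\le\gamma=O(\lambda^3/\alpha)$, and a random routing on $X$ without failures, such that:*

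1. *counted over all the linkages, each vertex of $X$ starts as many paths as it ends;*
2. *each walk is a concatenation of at most one path from each $\mathcal L_i$;*
3. *a sample takes any given path from $\mathcal L_i$ with probability at most $1/N$.*

*Proof.* We proceed in rounds. In each round we split $X$ into halves and join each half bijectively to the other, using $O(\lambda/\alpha)$ linkages. This defines a permutation $\pi$ of $X$, which gives property 1. In that round, a walker at $y$ stays put or follows the path to $\pi(y)$, each with probability $1/2$.

Let $p_y\in\mathbb R^X$ have $x$-coordinate $\Pr[\text{a walker from }x\text{ is now at }y]-1/N$. Then $\sum_yp_y=0$. The potential $\Phi:=\sum_y\|p_y\|^2$ starts at $N-1$, and a round decreases it by $\frac14\sum_y\|p_y-p_{\pi(y)}\|^2$.

To choose the halves, let $u_y$ be the inner product of $p_y$ with a standard Gaussian vector. Since $\mathbb E(\sum u_y^2)^2\le3\Phi^2$, the Paley–Zygmund inequality gives $\sum u_y^2\ge\Phi/2$ with probability at least $1/12$. By Gaussian tail bounds, some such outcome also satisfies $(u_y-u_z)^2\le\lambda\|p_y-p_z\|^2$ for all $y,z$. Split $X$ at a median $\mu$ of the values $u_y$. Then
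$$\lambda\sum_y\|p_y-p_{\pi(y)}\|^2\ \ge\ 2\sum_y(u_y-\mu)^2\ \ge\ 2\sum_yu_y^2\ \ge\ \Phi .$$
After $O(\lambda^2)$ rounds we have $\Phi\le1/(4N^2)$, so every transition probability is at least $1/(2N)$.

Route $(x,y)$ by the walker from $x$, conditioned on ending at $y$. An unconditioned walker with uniform start takes each path with probability $1/(2N)$. The conditioning increases this by a factor of at most two. ∎

### 3.2 Compatible linkages

If only the distributions of their starts and ends matter, any number of flows can be made pairwise compatible at the same time.

**Lemma 3.3.** *Let $\mu_1,\dots,\mu_s$ be probability distributions on the $A$-$B$-paths of a network. Let $n$ be a positive integer such that $\sum_i\Pr_{P\sim\mu_i}[v\in P]\le1/n$ for every vertex $v$. Then, for every $\delta>0$, one of the following holds.*

1. *The network contains a compatible $\delta$-web of order $n$.*
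2. *There are distributions $\nu_i$ on $A$-$B$-paths, with the same distribution of starts and the same distribution of ends as $\mu_i$, such that independent paths from $\nu_i$ and $\nu_j$ intersect with probability less than $\delta$. This holds for all $i,j$, including $i=j$.*

*Proof.* Let $f_i$ be the unit flow defined by $\mu_i$. Consider the tuples $(g_i)$ of non-negative flows in which $g_i$ has the same excess as $f_i$ at every vertex, and $\sum g_i\le\sum f_i$ on every arc. The tuples minimising the total flow over all arcs form a convex set. By averaging, choose one of them in which all supports are as large as possible. Each support is acyclic, by minimality.

Fix $i\ne j$. Let $H$ consist of the support of $g_i$ and the reversed support of $g_j$. Take the strong components of $H$, in topological order, as blocks. Arcs between blocks then have the directions required for compatibility.

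An arc inside a block lies on a cycle of $H$. Along this cycle, transfer a small amount from $g_i$ to $g_j$ on the forward arcs, and from $g_j$ to $g_i$ on the reversed arcs. This preserves all excesses and the sum $g_i+g_j$. By maximality of the supports, the arc already belongs to both. Hence each block is acyclic, and we order it topologically. It follows that any linkage in the support of $g_i$ is compatible with any linkage in the support of $g_j$. For $i=j$ a single block suffices.

The flow $ng_i$ has value $n$ and respects unit vertex capacities. By flow integrality it is the mean of a random $A$-$B$-linkage of order $n$ in its support. Let $\nu_i$ be the distribution of a uniformly chosen path of this linkage. If outcome 2 fails, then two of these linkages give outcome 1. ∎

### 3.3 Marked webs and stacks

A *marked web* consists of a linkage of *rows*, a linkage of *columns*, and a set of vertices called *marks*. Each mark lies on a row and on a column, and each row has at most one mark on each column.

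**Lemma 3.4.** *Let $g\ge\rho\ge1$. In a marked web with $n$ rows, we can discard at most $4\rho n^2/g$ marks so that the following holds. Suppose that $e$ precedes $e'$ on a column, with at least $3g$ marks between them. If $Y$ has fewer than $\rho$ vertices and avoids the rows of $e$ and $e'$, then some path avoiding $Y$ leads from the start of the row of $e$ to the end of the row of $e'$.*

*Proof.* Consider the pairs $(e,e')$ of marks that lie in this order on a column. The *type* of such a pair is its ordered pair of rows. In each type, call a pair *poor* if it is among the $\rho$ pairs whose second mark is earliest on its row, or among the $\rho$ pairs whose first mark is latest on its row. There are at most $2\rho n^2$ poor pairs. Discard each mark that belongs to at least $g$ of them.

Now let $e,e',Y$ be as in the statement. For at least $g\ge\rho$ marks $d$ between $e$ and $e'$, neither $(e,d)$ nor $(d,e')$ is poor. Choose one whose row avoids $Y$. There are $\rho$ columns leading from the row of $e$ to the row of $d$ and arriving before $d$. There are also $\rho$ columns leaving that row after $d$ and leading to the row of $e'$. One column of each kind avoids $Y$, and these give the path. ∎

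A *stack* in a network is a marked web whose rows are $A$-$B$-paths and whose columns are divided into *slabs* $1,\dots,J$. Each row has distinct *ports* of *levels* $0,\dots,J$, in this order, beginning with its start and finishing with its end. A column of slab $j$ meets a row only strictly between its ports of levels $j-1$ and $j$. We allow arcs to be subdivided to create ports.

We identify a stack with the union of its rows and columns. No path in it can return to an earlier slab. Restricting a stack to some rows and to an interval of slabs gives another stack. We regard it as a network from its first ports to its last ports.

**Lemma 3.5.** *Suppose a network contains a compatible $\delta$-web of order $n$, and let $1\le m\le\delta n/4$. Then it contains a stack with $n$ rows, $M$ marks and at most $M$ slabs such that:*

1. *$\delta n^2/\lambda\le M\le\delta n^2$;*
2. *each row has at most $m$ marks in each slab;*
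3. *there are at most $\lambda M/m$ columns, and at most $\lambda M/m$ pairs (row, slab) containing a mark.*

*Proof.* At most $2n$ pairs of paths share an end. Choose $E:=\lceil\delta n^2/2\rceil$ other intersecting pairs, and call one common vertex of each a *crossing*.

Remove $A\cup B$ from the blocks. Listing the blocks forwards or backwards, each in its own order, gives two linear orders. The paths of $\mathcal P$ increase in the first, and those of $\mathcal Q$ in the second.

A *cell* is a union of consecutive blocks or an interval within one block. It is an interval in both orders, so it meets each path in a subpath. A cell with $c$ crossings splits into at most four cells with at most $\lceil c/2\rceil$ crossings each. Start with one cell and split recursively to depth $d:=\lceil\log E\rceil$.

For each crossing, take the least depth at which one of its two paths has at most $m$ crossings in the cell containing it. Record this depth and the linkage of that path. At least $E/(2d+2)$ crossings have the same record, say depth $i$ and linkage $\mathcal P$. These are the marks, and $\mathcal P$ is the set of rows.

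The slabs correspond to the cells of depth $i$ that contain marks, ordered as along $\mathcal P$. The columns are the intersections of paths of $\mathcal Q$ with these cells that contain marks. Insert ports between the cells. Properties 1 and 2 hold.

If $i>0$, both paths through a mark have more than $m$ crossings in the parent cell. For each linkage, at most $E/m$ pairs of a path and a parent cell have this property. So both numbers in property 3 are at most $4E/m\le\lambda M/m$. If $i=0$, both are at most $n\le E/m$. ∎

## 4 The compatible web

### 4.1 Cutting a circulation

A circulation crosses every cut equally in both directions. We use this to show that the larger side of a minimum balanced cut is well-linked. The smaller side keeps enough intersections to provide the second cluster.

*Proof of Theorem 1.1.* Take a well-linked set $X$ of even size $N$, where $t\lesssim N\le t$. Apply Lemma 3.2 with $\alpha=1$, and let $D_0$ be the union of the resulting $\gamma\lesssim1$ linkages. Declare a walk that uses no path to be a failure. This has probability at most $1/N$.

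By Lemma 3.1, two samples intersect with probability more than $\varepsilon/k^2$. So two of the linkages, say $\mathcal P$ and $\mathcal Q$, have at least $\varepsilon N^2/(\gamma k)^2$ intersecting pairs. Let $\Gamma$ contain one common vertex of each such pair.

Give each arc a weight equal to the number of linkages using it. This is a circulation in which at most $\gamma$ units pass through each vertex. Write $\phi(U,U')$ for the weight of the arcs from $U$ to $U'$. Among all partitions $(S_0,T_0)$ of $V(D)$ with at least a quarter of $\Gamma$ on each side, choose one minimising $\phi(S_0,T_0)=\phi(T_0,S_0)$. Name the sides so that $T_0$ contains at least half of $\Gamma$.

To bound this minimum, take $Y$ from Theorem 2.1(2). List the strong components of $D-Y$ topologically, followed by the vertices of $Y$. Some prefix of this list contains between a quarter and three quarters of $\Gamma$. Every arc entering that prefix is incident with $Y$. Hence $\phi(S_0,T_0)\le2\gamma(t+1)\lesssim N$.

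For every partition $(Z,Z')$ of $T_0$ we have
$$\phi(Z,Z')\ge\min\{\phi(S_0,Z),\ \phi(Z',S_0)\}.\tag{1}$$
Indeed, one of $Z,Z'$ contains a quarter of $\Gamma$. If $Z'$ does, comparison with the partition $(S_0\cup Z,Z')$ gives $\phi(Z,Z')\ge\phi(S_0,Z)$. If $Z$ does, comparison with $(S_0\cup Z',Z)$ gives $\phi(Z,Z')\ge\phi(Z',S_0)$.

**A well-linked pair in $S_0$.** The maximal subpaths of $\mathcal P$ and $\mathcal Q$ in $S_0$ are the rows and columns of a marked web with marks $\Gamma\cap S_0$. For some constant $c\ge1$, it has at most $\lambda^cN$ rows, at most $\lambda^cN$ columns, and at least $N^2/(\lambda^ck^2)$ marks. Apply Lemma 3.4 with
$$g:=N/(\lambda^{3c}k^2),\qquad \rho:=N/(\lambda^{7c}k^4).$$
At least half of the marks survive, so some column keeps $5g$ of them. Let $A_0$ consist of the starts of the rows of its first $\rho$ marks. Let $B_0$ consist of the ends of the rows of its last $\rho$ marks.

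Take subsets of $A_0$ and $B_0$ of the same size $s$. Any set of fewer than $s$ vertices avoids a row belonging to each subset, so it does not separate them. Hence they are joined by a linkage of order $s$ in $D[S_0]$.

**Attaching the pair to the cut.** Suppose $Y$ separates $T_0$ from $A_0$ in $D_0$. Let $R$ be the set reachable from $T_0\setminus Y$ in $D_0-Y$. At least $|\Gamma|/(2N)\ge\rho$ paths of $\mathcal P$ meet $T_0$, so $|X\cap R|\ge\rho-|Y|$.

A vertex of $A_0$ that does not start a path of $\mathcal P$ has its predecessor in $T_0$, and then one of these two vertices is in $Y$. Since $A_0\cap R=\emptyset$, this gives $|X\setminus R|\ge\rho-|Y|$.

A sample therefore starts in $R$ and ends outside $R$ with probability at least $(\rho-|Y|)/(2N)$. It must then take a path meeting $Y$, which has probability at most $\gamma|Y|/N$. Thus $|Y|\ge w:=\lceil\rho/(2\gamma+1)\rceil$.

Consequently $D_0$ has a $T_0$-$A_0$-linkage of order $w$ whose paths have only their first vertex in $T_0$. Subdivide their first arcs, and let $A$ be the set of new vertices. Symmetrically, obtain $B$ on the last arcs of a $B_0$-$T_0$-linkage of order $w$. Let $S$ and $T$ be induced by $S_0\cup A\cup B$ and $T_0\cup A\cup B$.

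**Linkedness.** Let $A'\subseteq A$ and $B'\subseteq B$ have size $s$. Concatenating three linkages gives $s$ walks from $A'$ to $B'$ in $S$, with each vertex on at most three of them. So $S$ is $\frac13$-linked.

Now let $Y$ separate $B'$ from $A'$ in $T$. Let $Z$ be the set of vertices of $T_0$ reachable from $B'\setminus Y$ in $T-Y$, and let $Z':=T_0\setminus Z$. Both terms on the right of (1) are at least $s-|Y|$, while the left side is at most $\gamma|Y|$. So $T$ is $1/(\gamma+1)$-linked. Finally, $w\gtrsim t/k^4$. ∎

### 4.2 Obtaining a compatible web

Lemma 3.3 may change which start is joined to which end. To use it with Lemma 3.1, we need a random routing that tolerates such changes. We build one from disjoint out-trees in $T$.

**Lemma 4.1.** *Under the hypotheses of Theorem 1.2, $T$ contains $n$ disjoint out-trees, each rooted in $B$ and containing $n$ vertices of $A$, and a $B$-$A$-linkage of order $n^2$ disjoint from all of them.*

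*Proof.* Take an $A$-$B$-linkage in $S$ of even order $N\ge\alpha w-1$, and let $X\subseteq B$ be its set of ends. Apply Lemma 3.2 to the paths that start in $X$, cross $T$, and then follow a path of this linkage. We obtain $\mathcal L_1,\dots,\mathcal L_\gamma$.

For each ordered pair $(i,j)$, greedily select distinct paths of $\mathcal L_i$, each together with $3n$ paths of $\mathcal L_j$ whose $T$-parts meet its own $T$-part. These sets of $3n$ paths are to be pairwise disjoint.

Suppose the selection always stops before $2n$ paths of $\mathcal L_i$ are chosen. Let a walk fail if it takes a selected path or takes no path. This has probability at most $(8\gamma^2n^2+1)/N$. Paths with disjoint $T$-parts can meet only if one ends where the other starts. So an unselected path meets at most $3n+2$ unselected paths of each linkage, and two samples intersect with probability at most $\gamma^2(3n+2)/N$. As $N\gg n^2$ and $n\ge k^2$, Lemma 3.1 gives a $k$-wall, a contradiction.

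Hence $T$ contains $B$-$A$-linkages $\mathcal Q$ and $\mathcal P$ of orders $2n$ and $6n^2$ such that each $Q\in\mathcal Q$ meets its own set of $3n$ paths of $\mathcal P$.

Grow a prefix of each $Q$, starting with empty prefixes. If a path of $\mathcal P$ meets some prefix, it is *owned* by the prefix that it meets last. While some prefix is not yet the whole of its path and owns fewer than $n$ paths, extend it by one vertex. No prefix ever owns more than $n$ paths, so at most $2n^2$ paths of $\mathcal P$ are met.

When the process stops, a prefix owning fewer than $n$ paths is a whole path and meets its own $3n$ paths. There are at most $2n/3$ such prefixes. So at least $n$ prefixes own $n$ paths each. Add to each of them the suffixes of its owned paths, starting at their last meetings. This gives the trees. The paths of $\mathcal P$ that meet no prefix supply the linkage. ∎

*Proof of Theorem 1.2.* We may assume that $n$ is even. Let the trees of Lemma 4.1 have roots $b_1,\dots,b_n$ and contain the $n$-sets $A_1,\dots,A_n\subseteq A$. Call the $n^2$ additional paths *wires*, and let $X\subseteq A$ be their set of ends. We choose three systems of paths.

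1. In $S$, join $\bigcup A_i$ bijectively to the starts of the wires.
2. Apply Lemma 3.2 to $X$ and the paths that cross $S$ and then follow a wire.
3. Partition $X$ into $n$ sets of size $n$. In $S$, join each of them bijectively to the roots.

Let $\gamma\lesssim1$ bound the total number of linkages in the first two systems, and also the number used for each set in the third.

For each $i$, start at a uniform vertex of $A_i$ and follow system 1 and a wire to $X$. Then follow system 2 to an independent uniform vertex of $X$. The expected number of times this walk uses each $A$-$B$-path of $S$ defines a measure $c_i\mu_i$, where $\mu_i$ is a probability distribution and $1\le c_i\le\gamma$. Let $\mu_0$ be uniform on system 3. For every vertex $v$ of $S$,
$$\sum_{i=0}^n\Pr_{P\sim\mu_i}[v\in P]\le\frac{n\gamma}{n^2}+n\cdot\frac{\gamma}{n^2}=\frac{2\gamma}n .$$
Apply Lemma 3.3 with $n':=\lfloor n/(2\gamma)\rfloor$ and $\delta:=\varepsilon/(2(\gamma+1)^2k^2)$. Its first outcome is the theorem, so suppose we obtain distributions $\nu_0,\dots,\nu_n$.

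For $i\ge1$, replacing $c_i\mu_i$ by $c_i\nu_i$ preserves the amount starting or ending at each vertex. Together with the original flow on the wires, it is still a unit flow from the uniform distribution on $A_i$ to the uniform distribution on $X$. Decompose this flow, treating each path and each wire as a single arc, and discard cycles. We get a random walk $W_i$ from $A_i$ to a uniform vertex of $X$ that uses each path $P$ with probability at most $c_i\nu_i(P)$.

We now define a random routing on the roots. For $(b_i,b_j)$, draw $P$ from $\nu_0$ conditioned on ending at $b_j$. Draw $W_i$ conditioned on ending at the start of $P$. Follow the $i$-th tree from $b_i$ to the start of $W_i$, then follow $W_i$ and $P$.

For uniform $j$, the path $P$ has distribution $\nu_0$ and its start is uniform in $X$. So $W_i$ also has its unconditioned distribution. The trees and wires are pairwise disjoint. Hence two samples can intersect only if they have a root in common or two of their paths in $S$ intersect. This has probability at most $4/n+(\gamma+1)^2\delta\le\varepsilon/k^2$. Lemma 3.1 now gives a $k$-wall, a contradiction. ∎

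## 5 Constructing a cylindrical wall

Throughout this section $(S,T)$ is an $\alpha$-ring with $\alpha\gtrsim1$. We define
$$r:=2k,\qquad p:=2\lceil4k^2/\alpha\rceil+k^2+k,\qquad q:=5k^2,\qquad \kappa:=512\lambda^2r^4p(q+1),$$
and note that $\kappa\lesssim k^8$.

### 5.1 Stars and ladders

A *ladder* is a stack with rows $z_1,\dots,z_p$ and $q$ slabs. Each slab has one column, which runs from $z_1$ to $z_p$. Whenever two consecutive visits of a column to the rows are on $z_i$ and then $z_j$, we require $j\le i+1$.

A *star* in a network consists of:

- $r$ disjoint $A$-$B$-paths, called *spokes*;
- a *root* in $A$ that lies on no spoke;
- for each spoke, a *ray* from the root to that spoke, which meets the spokes only in its last vertex.

Its *inputs* are the root and the starts of the spokes. Its *outputs* are the ends of the spokes. A star in a subdivision of a network gives a star in the network itself. Stars and ladders in a restriction of a stack extend along the rows to the whole stack.

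**Lemma 5.1.** *If $S$ contains a ladder, then $S\cup T$ contains a $k$-wall.*

*Proof.* For $i<j$, each column has a subpath from $z_i$ to $z_j$ whose inner vertices meet only rows strictly between them. To find it, end at the first visit to $z_j$ and begin at the last preceding visit to $z_1\cup\dots\cup z_i$.

We describe disjoint paths by tokens that travel along the rows. In one slab we may move a token from $z_i$ to $z_j$, provided that $z_{i+1},\dots,z_j$ are empty. Alternatively, we may create a rung from a token on $z_i$ to a token on $z_{i+1}$.

In $T$ there are $4k^2$ disjoint paths from the ends of the last $\lceil4k^2/\alpha\rceil$ rows to the starts of the first $\lceil4k^2/\alpha\rceil$ rows. By the Erdős–Szekeres Theorem, some $2k$ of them preserve the order of the rows or reverse it. Place tokens $1,\dots,2k$, in order, on the rows these paths enter. The rows they leave are the destinations, also taken in order. Whichever case holds, tokens $1,\dots,k$ will lie on $k$ distinct disjoint cycles.

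First move tokens $2k,\dots,k+1$ to their destinations. Then move tokens $k,\dots,1$ to the first $k$ of the $k^2+k$ middle rows.

Suppose that tokens $1,\dots,k$ occupy $z_{j-k+1},\dots,z_j$. Create the rungs $(1,2),\dots,(k-1,k)$ in successive slabs, and move token $k$ to $z_{j+k}$. For $i=k-1,\dots,1$, move token $i$ to $z_j$ and then to $z_{j+i}$. The segment of $z_j$ between the departure of token $i+1$ and the arrival of token $i$ is a rung of type $(i+1,i)$.

This realises one repetition of the wall word, advances the tokens by $k$ rows, and uses fewer than $3k$ slabs. Do it $k$ times, and then move tokens $k,\dots,1$ to their destinations. In total we use at most $3k^2+3k\le q$ slabs. ∎

We next grow a star one spoke at a time. If it cannot grow, then many columns run through the same rows in the same order.

**Lemma 5.2.** *Let $x$ be a row of a stack. Suppose that $r^2(q+1)$ columns in distinct slabs each have a subpath that starts on $x$ and meets at least $2rp$ rows. Then the stack contains a star or a ladder.*

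*Proof.* Replace the columns by these subpaths, and divide them into $r$ consecutive batches of size $r(q+1)$. After $s$ batches we maintain disjoint sets of rows $\mathcal U\ni x$ and $\mathcal N$, with $|\mathcal U|\le1+sp$ and $|\mathcal N|=s$. Each row of $\mathcal N$ is reached from the start of $x$ by a path that ends no later than batch $s$. Apart from its last vertex, this path meets only rows of $\mathcal U$.

Initially $\mathcal U=\{x\}$ and $\mathcal N=\emptyset$. If we reach $s=r$, then $\mathcal N$ is the set of spokes of a star.

Let $s<r$ and consider the next batch. Call the rows outside $\mathcal U\cup\mathcal N$ *fresh*, and ignore all visits of columns to $\mathcal U$. If the first visit of some column is to a fresh row, add that row to $\mathcal N$, which completes the step. Otherwise every maximal run of visits to fresh rows follows a visit to some $y\in\mathcal N$. Call such a run an *excursion from $y$*. Its *list* consists of its rows in order of first visit, truncated after $p$ entries.

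Suppose two lists from the same $y$ begin with $z_1,\dots,z_i$, where $i\ge0$, and continue with distinct rows $z,z'$. Move $y,z_1,\dots,z_i$ to $\mathcal U$, and add $z,z'$ to $\mathcal N$. The required paths reach $y$ in an earlier batch and then follow $y$ and the excursions. This completes the step.

We may thus assume that, of any two lists from the same row, one is a prefix of the other. A column whose lists all have length less than $p$ meets at most $1+sp+s+s(p-1)<2rp$ rows. So every column has a list of length $p$. Hence $q+1$ columns have an excursion from the same $y$ with the same list $z_1,\dots,z_p$. Cut these excursions at their first visit to $z_p$.

If the last $q$ of them form a ladder, we are done. Otherwise one of them has consecutive visits to $z_i$ and $z_j$ with $j\ge i+2$. Move $y,z_1,\dots,z_i$ to $\mathcal U$, and add $z_{i+1},z_j$ to $\mathcal N$. The first excursion reaches $z_{i+1}$ as required. To reach $z_j$, follow the first excursion to $z_i$, follow $z_i$ into the later slab, and take the segment from there to $z_j$.

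In every case $\mathcal N$ grows by one and $\mathcal U$ grows by at most $p$. ∎

For a set $U$ of marks, let $\operatorname{row}(U)$ and $\operatorname{col}(U)$ be the numbers of rows and columns that contain a mark of $U$.

**Lemma 5.3.** *Let $U$ be a set of marks in a stack, with at most $m$ on each row in each slab. If*
$$|U|>(m+2\kappa)\operatorname{row}(U)+3\kappa\operatorname{col}(U),$$
*then the stack contains a star or a ladder.*

*Proof.* View $U$ as the edge set of a bipartite graph between rows and columns. Let $K_j$ be its largest subgraph of minimum degree at least $2\kappa$ that uses only columns in slabs after $j$. Let $V_j$ be the set of rows of $K_j$.

We obtain $K_0,K_1,\dots$ by alternately deleting vertices of degree less than $2\kappa$ and deleting the columns of the next slab. Deletions of the first kind remove at most $2\kappa(\operatorname{row}(U)+\operatorname{col}(U))$ edges. An edge deleted with slab $j$ has its row in $V_{j-1}$. Over all $j$, at most $m\operatorname{row}(U)$ such edges have their row outside $V_j$. So some column, in some slab $j$, has more than $\kappa$ marks on rows of $V_j$.

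Let $H$ consist of the first $\kappa$ distinct rows of $V_j$ that this column meets, and let $a$ be the start of the first of them. Then $a$ reaches the level-$j$ port of every row of $H$ without meeting a row of $V_j\setminus H$.

Let $G$ be the restriction of the stack to $V_j$ and the slabs after $j$. Any set of fewer than $\kappa$ vertices avoids some row of $H$, some column adjacent to that row in $K_j$, and some row outside $H$ adjacent to that column. By Menger's Theorem, $G$ therefore has a linkage of order $\kappa/2$ from starts of $H$ to ends of $V_j\setminus H$, or from starts of $V_j\setminus H$ to ends of $H$.

Take also the rows that have the same ends as this linkage. We now have two linkages of order $\kappa/2$ with the same set of ends. The first starts in $H$ and the second starts outside $H$. Apply Lemma 3.3 to their uniform distributions, with $n:=\kappa/4$ and $\delta:=1/(16r)$.

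**Case 1: we obtain distributions $\nu_1,\nu_2$.** Choose $2r$ ends independently and uniformly. For the $i$-th end, draw paths $P_i$ from $\nu_1$ and $R_i$ from $\nu_2$ conditioned on ending there. The expected number of ordered pairs $i\ne i'$ for which $P_i\cup R_i$ meets $R_{i'}$ is at most $8r^2\delta<r$. So, in some outcome, we can keep $r$ indices with no such pair.

Extend the kept paths $R_i$ backwards along their rows to form spokes. The ray to $R_i$ goes from $a$ to the start of $P_i$ and follows $P_i$ until it first meets $R_i$. This is a star.

**Case 2: we obtain a compatible $\delta$-web of order $n$.** Apply Lemma 3.5 with $m_0:=4\lambda rp$ in place of $m$. At most half of the resulting marks are among the last $2rp$ on their column. So some row has at least $\delta n/(2\lambda)$ other marks. They lie in at least $\delta n/(2\lambda m_0)=r^2(q+1)$ slabs, and Lemma 5.2 applies. ∎

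### 5.2 A chain of stars

We now assume the hypotheses of Theorem 1.3. By Lemma 5.1 we may assume that $S$ has no ladder. We define
$$\ell:=k+2k(k-1),\qquad m:=\frac{\delta n}{\lambda^{10}\ell},\qquad b:=\frac m{\lambda^{10}\ell}.$$
We have $b\gtrsim n/k^6\gg k^8$, while $n/m\lesssim k^4$ and $\delta n^2/m^2\lesssim k^6$. Hence
$$b\ge\max\{\kappa,\ k/\alpha,\ 24r\lambda n/m,\ r\lambda\delta n^2/m^2\}.\tag{2}$$

Take the stack of Lemma 3.5, with $M$ marks. For a mark $e$, let $e^-$ and $e^+$ be the ports of its row just before and just after its slab. We use the same notation for sets of marks.

For ports $u,v$, write $u\Rightarrow v$ if every set $Y$ of fewer than $r$ vertices that avoids their rows is avoided by some $u$-$v$-path in the stack. For a set $O$ of ports, write $O\Rightarrow v$ if the following holds: whenever $|Y|<r$ and $Y$ avoids the row of $v$, some path avoiding $Y$ leads to $v$ from a port of $O$ whose row avoids $Y$. Define $u\Rightarrow O$ symmetrically.

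In each slab, apply Lemma 3.4 with $\rho=r$ and $g=b/3$ to the row segments that contain marks. If there are $n_j$ such segments in slab $j$, then $\sum n_j^2\le n\lambda M/m$. By (2), at most $M/2$ marks are discarded. The remaining marks satisfy:

> $(\ast)$ If $e$ precedes $e'$ on a column with at least $b$ marks between them, then $e^-\Rightarrow e'^+$.

Put $\|U\|:=m\operatorname{row}(U)+b\operatorname{col}(U)$, and call $U$ *$\theta$-dense* if $|U|>\theta\|U\|$.

The *forward $\theta$-pruning* of a set $U_0$ of marks is the sequence $U_0\supseteq U_1\supseteq\cdots$ defined as follows. A mark of $U_i$ belongs to $U_{i+1}$ if it is followed by at least $\theta b$ marks of $U_i$ on its column, and by at least $\theta m$ marks of $U_i$ on its row in later slabs. For $\theta\ge1$, each step removes at most $2\theta\|U_0\|$ marks. *Backward pruning* is symmetric.

**Lemma 5.4.** *Let $(U_i)$ be a forward $\theta$-pruning with $\theta\ge2$, and let $O\subseteq U_{i+3\lambda}$ consist of $b$ marks on one column. Then there is a $(\theta/\lambda)$-dense set $U\subseteq U_i$ with $O^+\Rightarrow e^-$ for all $e\in U$. The symmetric statement holds for backward pruning.*

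*Proof.* Call a mark $e$ *fed* if $O^+\Rightarrow e^-$. There are two ways to find fed marks.

- If $e$ is fed or belongs to $O$, then all marks on its row in later slabs are fed.
- Suppose a column has $r$ fed marks, then $b$ further marks, and then a mark $e$. Then all marks on the row of $e$ in later slabs are fed. Indeed, $Y$ avoids the row of one of the $r$ fed marks, and $(\ast)$ applies.

Let $F_j$ be the set of fed marks in $U_j$. The first rule gives $|F_j|\ge\theta bm$ for $j<i+3\lambda$. As there are fewer than $2^\lambda$ marks, some $j$ with $i+2\le j<i+3\lambda$ satisfies $|F_{j-2}|\le2|F_j|$.

Let $U$ consist of the marks of $F_j$ on columns that have at least $r$ marks of $F_j$. By (2), this omits at most $r\lambda M/m\le bm$ marks. So $|U|\ge|F_j|/2$. The first rule also gives
$$\theta m\operatorname{row}(U)\le|F_{j-1}|\le2|F_j|.$$

On each column of $U$, the last mark of $U$ is followed by $\theta b$ marks of $U_{j-1}$. The second rule applies to at least $\theta b/2$ of them. Let $Z$ be the set of all marks obtained in this way. On each row, all marks of $Z$ are fed except possibly those in the earliest slab containing one, and there are at most $m$ of these. Each row of $Z$ also has $\theta m$ marks of $F_{j-2}$. Therefore
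$$\tfrac12\theta b\operatorname{col}(U)\le|Z|\le|F_{j-1}|+|F_{j-2}|\le4|F_j|.$$
Together these give $\theta\|U\|\le10|F_j|\le20|U|<\lambda|U|$. ∎

A *gate* is a set of $3b$ marks on one column. We denote it by $(I,O)$, where $I$ consists of its first $b$ marks and $O$ of its last $b$ marks. By $(\ast)$, we have $u\Rightarrow v$ for all $u\in I^-$ and $v\in O^+$.

Let $(U_i)$ be the forward $\lambda^6$-pruning of the set of all remaining marks. We have $|U_0|\ge M/2$ and
$$\|U_0\|\le mn+b\lambda M/m\le 2M/(\lambda^9\ell).$$
Thus $U_{3\lambda\ell+1}$ is non-empty, and so $U_{3\lambda\ell}$ contains a gate.

**Lemma 5.5.** *For every gate $(I,O)$ in $U_{i+3\lambda}$, there are a gate $(I',O')$ in $U_i$ and a star in an interval of slabs strictly between the two gates. Every input $v$ of the star satisfies $O^+\Rightarrow v$, and every output $u$ satisfies $u\Rightarrow I'^-$.*

*Proof.* Lemma 5.4 gives a $\lambda^5$-dense set $U\subseteq U_i$ with $O^+\Rightarrow e^-$ for all $e\in U$. The backward $\lambda^3$-pruning of $U$ is non-empty after $3\lambda+1$ steps. So it contains a gate $(I',O')$ after $3\lambda$ steps. The backward form of Lemma 5.4 gives a $\lambda^2$-dense set $U'\subseteq U$ with $e^+\Rightarrow I'^-$ for all $e\in U'$.

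The *span* of a row is the interval from the first to the last slab in which it has a mark of $U'$. Every port $v$ of the row that borders a slab in its span satisfies both $O^+\Rightarrow v$ and $v\Rightarrow I'^-$.

Assign each mark of $U'$ to the maximal dyadic interval of slabs that contains its slab and lies in the span of its row. The marks of any one row or column are assigned to at most $\lambda$ intervals. So the set $U''$ assigned to some interval is $\lambda$-dense.

Restrict the stack to that interval and to the rows of $U''$. As $\kappa\le b\le m$, Lemma 5.3 applies. A ladder would extend to a ladder in $S$, so we obtain the required star. ∎

*Proof of Theorem 1.3.* Applying Lemma 5.5 repeatedly gives gates $(I_0,O_0),\dots,(I_\ell,O_\ell)$ and pairwise disjoint stars $\Sigma_1,\dots,\Sigma_\ell$ between them.

Any $s\le r$ outputs of $\Sigma_j$ can be linked to any $s$ inputs of $\Sigma_{j+1}$. Indeed, a set $Y$ of fewer than $s$ vertices avoids the row of one of the outputs and the row of one of the inputs. Avoiding $Y$, this output reaches a port of $I_j^-$ whose row avoids $Y$. Likewise the input is reached from such a port of $O_j^+$. The gate joins these two ports. The resulting linkage lies between the two stars and meets them only in its ends. In the same way, ports of $I_0^-$ can be linked to inputs of $\Sigma_1$, and outputs of $\Sigma_\ell$ to ports of $O_\ell^+$.

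Since $\alpha b\ge k$, there are $k$ disjoint paths $B_1,\dots,B_k$ from $O_\ell^+$ to $I_0^-$ that follow the rows to $B$, cross $T$, and follow the rows from $A$. We extend paths backwards through $\Sigma_\ell,\dots,\Sigma_1$. On arriving at a star, we first link suitably many of its outputs to the current starts of the paths being extended. This assigns a spoke to each path.

**The last $k$ stars.** In each of these, extend all current paths along their spokes, and add the root as a new one-vertex path. At most $2k=r$ paths are present at any time. Call the new paths $P_1,\dots,P_k$. The end of $P_i$ has a ray to every $B_j$, and this ray avoids all the other paths. After these $k$ stars, we extend only $P_1,\dots,P_k$.

**The first $2k(k-1)$ stars.** Assign these stars, in order, to the letters of the wall word. Consider a star with letter $(i,j)$. Extend every path other than $P_i$ along its spoke. Extend $P_i$ back along its spoke to the end of its ray, and then along that ray to the root. Now take the ray to the spoke of $P_j$, starting from its last vertex on $P_i$. This is a rung of type $(i,j)$.

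**Closing the cycles.** Link the ends of $B_1,\dots,B_k$ to the current starts of $P_1,\dots,P_k$. Say that $B_{\sigma(i)}$ leads to $P_i$. From the end of $P_i$, follow its ray to $B_{\sigma(i)}$, then follow $B_{\sigma(i)}$ and the last linkage back to $P_i$. This gives $k$ disjoint cycles. The rungs lie in distinct stars and occur in the order of the wall word, so we have a $k$-wall. ∎

### 5.3 The Directed Grid Theorem

*Proof of Theorem 1.4.* Let $D$ have directed treewidth $t\ge Ck^{32}(\log k)^c$. For sufficiently large $c$ and $C$, this implies $t\gg k^{32}$. Suppose that $D$ has no $k$-wall.

By Theorem 1.1, a subdivision of $D$ contains an $\alpha$-ring $(S,T)$ with $\alpha\gtrsim1$ and width $w\gg k^{28}$. Choose $n$ with $n\gg k^{14}$ and $w\gg n^2$. By Theorem 1.2, $S$ contains a compatible $\delta$-web of order $n'\gg k^{14}$ with $\delta\gtrsim k^{-2}$. By Theorem 1.3, the ring contains a $k$-wall. Then so does $D$, a contradiction. ∎

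## 6 Conclusion

The exponent arises as $32=4+2\cdot(6+8)$. Finding the ring costs $k^4$, finding one star costs $k^8$, and arranging the stars in a chain costs $k^6$. The factor two comes from the $n$ trees with $n$ leaves in Lemma 4.1.

A large gap to the lower bound $\Omega(k^2\log k)$ remains. A positive answer to either of the following questions would lower our exponent without changing the other steps.

**Question 6.1.** Does Theorem 1.2 hold with $w\gg k^2n$ in place of $w\gg n^2$?

**Question 6.2.** Does Lemma 5.3 hold with $\kappa\lesssim k^7$?

## References

1. S. A. Amiri, K. Kawarabayashi, S. Kreutzer, P. Wollan. The Erdős–Pósa property for directed graphs. arXiv:1603.02504.
2. K. Bérczi, Y. Kobayashi. The directed disjoint shortest paths problem. ESA 2017.
3. V. Campos, A. Ibiapina, R. Lopes, R. Nogueira, I. Sau. Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem. arXiv:2611.34710.
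4. V. Campos, R. Lopes, R. Nogueira, I. Sau. Polynomial directed treewidth forces a large bramble with congestion two. arXiv:2610.13270.
5. C. Chekuri, J. Chuzhoy. Polynomial bounds for the grid-minor theorem. J. ACM 63, 2016.
6. J. Chuzhoy. Excluded grid theorem: improved and simplified. STOC 2015.
7. J. Chuzhoy, Z. Tan. Towards tight(er) bounds for the excluded grid theorem. J. Combin. Theory Ser. B 146, 2021.
8. J. Fox, B. Sudakov. Dependent random choice. Random Structures Algorithms 38, 2011.
9. M. Hajiaghayi. A polynomial-time sixth-power excluded grid theorem. arXiv:2611.16755.
10. M. Hatzel, S. Kreutzer, M. G. Milani, I. Muzi. Cycles of well-linked sets II: an elementary bound for the Directed Grid Theorem. arXiv:2602.11716.
11. T. Johnson, N. Robertson, P. Seymour, R. Thomas. Directed tree-width. J. Combin. Theory Ser. B 82, 2001.
12. K. Kawarabayashi, S. Kreutzer. The directed grid theorem. STOC 2015.
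13. R. Khandekar, S. Rao, U. Vazirani. Graph partitioning using single commodity flows. J. ACM 56, 2009.
14. T. Korhonen, D. Lokshtanov. Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results. SODA 2024.
15. A. Leaf, P. Seymour. Tree-width and planar minors. J. Combin. Theory Ser. B 111, 2015.
16. A. Louis. Cut-matching games on directed graphs. arXiv:1010.1047.
17. J. S. Pym. The linking of sets in graphs. J. London Math. Soc. 44, 1969.
18. B. Reed. Introducing directed tree width. Electron. Notes Discrete Math. 3, 1999.
19. B. Reed, N. Robertson, P. Seymour, R. Thomas. Packing directed circuits. Combinatorica 16, 1996.
20. B. Reed, D. Wood. Polynomial treewidth forces a large grid-like-minor. European J. Combin. 33, 2012.
21. N. Robertson, P. Seymour, R. Thomas. Quickly excluding a planar graph. J. Combin. Theory Ser. B 62, 1994.
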